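\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

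\title{The gap below $8\pi$ and the position of the necks in the isoperimetric constrained Willmore problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Mondino--Scharrer and Kusner--McGrath, the least Willmore energy of surfaces with genus $g$ and isoperimetric ratio $\sigma$ is attained and lies below $8\pi$. We determine the gap to $8\pi$ as $\sigma\to\infty$, to second order and with exact constants. The $g+1$ necks of a minimiser have asymptotically equal, explicit radii, and their positions converge to a minimiser of the logarithmic energy on the sphere. For tori they become antipodal, which answers a question of Scharrer. The leading term of the gap remains valid for varying genus precisely when $g=o(\log\sigma)$. Regardless of the genus, the gap is at most $C\sigma^{-3}$, and this rate is optimal.
\end{abstract}

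\section{Introduction}

To a smooth immersion $f:\Sigma\to\R^3$ of a closed, connected, oriented surface one associates the Willmore energy and the isoperimetric ratio
\[
\W(f)=\frac14\int_\Sigma H^2\dd\mu,\qquad \iso(f)=\frac{\area(f)}{\vol(f)^{2/3}}.
\]
Here $H$ is the trace of the second fundamental form, $\mu$ is the area measure, and $\vol(f)$ is the enclosed volume. Let $\mathcal S_g$ be the class of such immersions of genus $g$. The following problem goes back to the membrane models of \textsc{Canham}~\cite{Can} and \textsc{Helfrich}~\cite{Hel}.

\begin{problem}[Isoperimetric constrained Willmore problem]\label{prob}
For $g\ge0$ and $\sigma>\sqrt[3]{36\pi}$, determine
\[
\beta_g(\sigma)=\inf\{\W(f):f\in\mathcal S_g,\ \iso(f)=\sigma\}
\]
and describe the minimisers.
\end{problem}

Minimisers exist because $\beta_g(\sigma)<8\pi$. Our aim is to find the size of the gap in this inequality when $\sigma$ is large. Throughout, $m=g+1$, and for large $\sigma$ we define $\eps$, $\tau\in(0,2/e)$ and $\ell$ by
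\begin{equation}\label{eq:scales}
\eps=\sqrt{8\pi}\,\sigma^{-3/2},\qquad \tau\log\frac2\tau=\eps,\qquad \ell=\log\frac2\tau=\Bigl(\frac32+o(1)\Bigr)\log\sigma.
\end{equation}
The logarithmic energy of $p_1,\dots,p_m\in\Sp\subset\R^3$ is the sum over ordered pairs
\[
\E(p_1,\dots,p_m)=\sum_{i\ne j}\log\frac1{|p_i-p_j|}.
\]
We write $\E_m$ for its minimum, with $\E_1=0$. Its minimisers are the \emph{elliptic Fekete points} of \textsc{Smale}'s seventh problem~\cite{Sma}.

\begin{theorem}\label{thm:expansion}
For each fixed $g\ge0$, as $\sigma\to\infty$,
\begin{equation}\label{eq:expansion}
8\pi-\beta_g(\sigma)=2\pi\tau^2\Bigl(m\ell-\E_m-\bigl(\log2-\tfrac14\bigr)m^2+\tfrac m2+o(1)\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:leading}
8\pi-\beta_g(\sigma)=\bigl(1+o(1)\bigr)\frac{32\pi^2}{3}\,\frac{g+1}{\sigma^3\log\sigma}.
\end{equation}
\end{theorem}

Before stating the other results, we review what is known about Problem~\ref{prob}. \textsc{Schygulla}~\cite{Schy} proved existence for $g=0$. For $g\ge1$, \textsc{Keller--Mondino--Rivi\`ere}~\cite{KMR} reduced existence to strict energy inequalities. One of these is
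\begin{equation}\label{eq:MS}
\beta_g(\sigma)<\beta_0(\sigma)+(\boldsymbol\beta_g-4\pi),\qquad\text{where }\boldsymbol\beta_g=\inf_{\mathcal S_g}\W.
\end{equation}
\textsc{Mondino--Scharrer}~\cite{MS} proved \eqref{eq:MS} using the connected sum of \textsc{Bauer--Kuwert}~\cite{BK}, and concluded that $\beta_g(\sigma)$ is attained whenever it is less than $8\pi$. This last hypothesis was verified by \textsc{Scharrer}~\cite{Scha} for $g=1$ and by \textsc{Kusner--McGrath}~\cite{KM} for all $g$. We shall use the outcome of these works:
\begin{equation}\label{eq:known}
\begin{gathered}
\beta_g(\sigma)<8\pi,\quad \beta_g(\sigma)\text{ is attained by a smooth embedding,}\\
\text{and $\beta_g$ is non-decreasing in $\sigma$.}
\end{gathered}
\end{equation}
The comparison surfaces of \cite{KM} have $m$ necks of radius $\tau$, and their energy is shown there to be at most $8\pi-\pi m\tau^2|\log\tau|$. This bounds the gap from below by half the leading term of \eqref{eq:expansion}. We know of no earlier upper bound for the gap with a rate in $\sigma$.

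As for the shape of minimisers, \textsc{Schygulla} showed that for $g=0$ they converge to a sphere of multiplicity two as $\sigma\to\infty$. \textsc{Kuwert--Li}~\cite{KL} proved that the two sheets are joined by a catenoid. For $g\ge1$, \textsc{Scharrer--Schlierf--West}~\cite{SSW} recently obtained a double sphere and $g+1$ catenoids from a general bubble classification, which leaves the sizes and positions of the catenoids undetermined. \textsc{Scharrer}~\cite{Scha} asked whether the necks must be distributed in a particular way, and whether they are antipodal for tori. A related question on symmetries appears in \cite{KM}. We prove the following.

\begin{theorem}\label{thm:shape}
Fix $g\ge0$. Let $\Sigma_k\subset\R^3$ be minimisers of genus $g$ with isoperimetric ratios $\sigma_k\to\infty$. After translating, scaling and passing to a subsequence, $\Sigma_k$ converges as a varifold to $\Sp$ with multiplicity two, and there are points $x_{k,i}\to p_i\in\Sp$, $1\le i\le m$, with the following properties.
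\begin{enumerate}
\item[\rm(i)] The configuration $(p_1,\dots,p_m)$ minimises $\E$.
\item[\rm(ii)] The surfaces $\tau_k^{-1}(\Sigma_k-x_{k,i})$ converge locally in $C^1$, with multiplicity one, to the catenoid with centre $0$, axis $\R p_i$ and waist radius $1$.
\item[\rm(iii)] Let $R$ be large and $V_k=\{\omega\in\Sp:|\omega-x_{k,i}/|x_{k,i}||>R\tau_k\text{ for all }i\}$. In the cone over $V_k$, the surface $\Sigma_k$ consists of two radial graphs $\omega\mapsto e^{u_{k,\pm}(\omega)}\omega$, and $\|u_{k,\pm}/\eps_k\mp1\|_{L^2(V_k)}\to0$.
\end{enumerate}
\end{theorem}

For $m\le4$, the minimisers of $\E$ are found from $\sum_{i\ne j}|p_i-p_j|^2\le2m^2$ and the inequality of arithmetic and geometric means. Thus the necks tend to two antipodal points for $g=1$, to an equilateral triangle on a great circle for $g=2$, and to a regular tetrahedron for $g=3$.

In the third theorem the genus is allowed to vary.

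\begin{theorem}\label{thm:uniform}
There is a universal constant $C$ such that for all $g\ge0$ and $\sigma>\sqrt[3]{36\pi}$,
\begin{align}
8\pi-\beta_g(\sigma)&\le\frac C{\sigma^3}\min\Bigl\{1,\frac{g+1}{\log\sigma}\Bigr\},\label{eq:unif-upper}\\
8\pi-\beta_g(\sigma)&\ge\frac1{C\sigma^3}\,\frac{g+1}{\log\sigma}\qquad\text{if }g+1\le\log\sigma.\label{eq:unif-lower}
\end{align}
Moreover, \eqref{eq:leading} holds along a sequence $(g_k,\sigma_k)$ with $\sigma_k\to\infty$ if and only if $g_k/\log\sigma_k\to0$.
\end{theorem}

From \eqref{eq:leading}, \eqref{eq:unif-upper}, and \eqref{eq:unif-lower} with $g+1=\lfloor\log\sigma\rfloor$, we obtain a corollary.

\begin{corollary}
{\rm(i)} For each $g\ge1$ and all large $\sigma$, there holds $\beta_g(\sigma)<\beta_{g-1}(\sigma)<\dots<\beta_0(\sigma)$. In particular, the positive term $\boldsymbol\beta_g-4\pi$ can then be deleted from \eqref{eq:MS}.

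{\rm(ii)} Every embedded closed surface satisfies
\[
\W(f)\ge8\pi-C\,\frac{\vol(f)^2}{\area(f)^3}
\]
with a universal constant $C$. Up to the value of $C$, this is optimal for every isoperimetric ratio. If $g$ minimises $\beta_g(\sigma)$ for a given $\sigma$, then $g+1\ge C^{-1}\log\sigma$.
\end{corollary}

\begin{remark}
We do not determine the order of the gap when $g$ is much larger than $\log\sigma$. For fixed $\sigma$ it tends to zero as $g\to\infty$, by \textsc{Kuwert--Li--Sch\"atzle}~\cite{KLS}. The unconstrained and the conformally constrained problems in high genus are treated by \textsc{Heller--Heller}~\cite{HH}, who also analyse double spheres with catenoidal necks. Note also that Theorem~\ref{thm:shape} is asymptotic: it does not assert uniqueness or exact symmetry for finite $\sigma$.
\end{remark}

We work in the cylinder $\Sp\times\R$, which is conformal to $\R^3\setminus\{0\}$. Section~\ref{sec:comparison} bounds the gap from below. Section~\ref{sec:genusfree} proves an upper bound that does not involve the genus. In Section~\ref{sec:test} we bound the gap by the Dirichlet energy of a test function on the surface. Two choices of that function yield the theorems in Section~\ref{sec:balance}.

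\section{Comparison surfaces in the cylinder}\label{sec:comparison}

In this section we rewrite the Willmore energy and construct competitors. Identify $N=\Sp\times\R$ with $\R^3\setminus\{0\}$ by $(\omega,t)\mapsto e^t\omega$, and let $\Sigma\subset N$ be an embedded closed surface of genus $g$ bounding a compact region $\Omega\subset N$.

From now on, $\mu$, the outer normal $\nu$, the second fundamental form $A$, the mean curvature vector $H\nu$, and the operators $\nabla,\Delta$ on $\Sigma$ refer to the \emph{product metric}. Euclidean curvatures carry a subscript $e$, and $\W$, $\area$, $\vol$ keep their Euclidean meaning. On $\Sp$ we write $\D$, $\Delta_0$ and $|\cdot|$ for the gradient, Laplacian and measure. Functions on $\Sp$ are also regarded as functions on $\Sigma$ through the projection $\omega$.

Split $\nu=\nu'+c\,\partial_t$ with $\nu'$ horizontal. For $\phi\in C^\infty(\Sp)$,
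\begin{equation}\label{eq:basic}
\begin{gathered}
\nabla t=-c\nu'+|\nu'|^2\partial_t,\qquad|\nabla t|^2=|\nu'|^2=1-c^2,\qquad\nabla^2t=cA,\qquad\Delta t=cH,\\
\Delta\phi=\Delta_0\phi-\D^2\phi(\nu',\nu')+H\,\D\phi\cdot\nu'.
\end{gathered}
\end{equation}
The Gauss curvature of $\Sigma$ is $c^2+\frac14H^2-\frac12|A^\circ|^2$, where $A^\circ$ is the trace-free part of $A$. The conformal invariance of $\int|A^\circ|^2\dd\mu$ and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:W}
\W(\Sigma)=\int_\Sigma\bigl(\tfrac14H^2+c^2\bigr)\dd\mu,\qquad\int_\Sigma|A^\circ|^2\dd\mu=8\pi m-2\bigl(8\pi-\W(\Sigma)\bigr).
\end{equation}

Let $K=\Sp\setminus\omega(\Sigma)$, and let $n$ be the function on $\Sp$ that counts the points of $\Sigma$ in each fibre. Then $\omega_\#(|c|\mu)=n\dd\omega$, and $n\ge2$ almost everywhere outside $K$. Since $c^2=|c|-\frac12|\nabla t|^2+\frac12(1-|c|)^2$, we find
\begin{equation}\label{eq:gap}
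\begin{gathered}
8\pi-\W(\Sigma)\le\mathcal N+\int_\Sigma\bigl(\tfrac12|\nabla t|^2-\tfrac14H^2\bigr)\dd\mu,\\
\text{where}\quad\mathcal N=2|K|-\frac12\int_\Sigma(1-|c|)^2\dd\mu,
\end{gathered}
\end{equation}
with equality if $n\le2$ almost everywhere. On the catenoid $\mathcal C=\{(z,t)\in\R^2\times\R:|z|=\cosh t\}$ one has $|c|=\tanh|t|$, and
\begin{equation}\label{eq:catenoid}
\int_{\mathcal C}(1-|c|)^2=2\pi,\qquad\int_{\mathcal C\cap\{|t|<s\}}|\nabla t|^2=4\pi s.
\end{equation}

For points $p_i\in\Sp$ we put
\[
r_i=|\omega-p_i|,\qquad r=\min_ir_i,\qquad G_i=\log r_i+\kappa,\qquad\kappa=\tfrac12-\log2.
\]
The area element of $\Sp$ is $r_i\dd r_i\dd\theta$, the function $G_i$ has mean zero, and $\Delta_0G_i=2\pi\delta_{p_i}-\frac12$.

The next construction follows \textsc{Kusner--McGrath}~\cite{KM}, who adapted the doublings of \textsc{Kapouleas}~\cite{Kap}. We use Green's functions of $\Delta_0$ in place of those of $\Delta_0+2$; this is what gives the optimal second term.

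\begin{lemma}\label{lem:glue}
Let $\sigma$ be large, $m\le\ell$, $|p_i-p_j|\ge1/\ell$ for $i\ne j$, and $\tau_1,\dots,\tau_m\in[\tau/2,2\tau]$. Let $w\in C^\infty(\Sp)$ have mean zero and $\|w\|_{C^2}\le\tau/10$. Put
\[
T=\sum_i\tau_i,\qquad b=\eps-\tau^{3/2},\qquad U=b+w+\sum_i\tau_iG_i.
\]
Suppose that $U-\tau_i\log(2r_i/\tau_i)$ and its gradient vanish at $p_i$, for each $i$. Then, with $C$ universal,
\[
8\pi-\beta_g(\sigma)\ge2\pi T\eps-\frac\pi2T^2+\pi\sum_i\tau_i^2-CT\|w\|_{C^2}-\tau^{9/4}.
\]
\end{lemma}

\begin{proof}
Write $O^*(\tau^a)$ for a quantity bounded by $C\ell^C\tau^a$ with $C$ universal. Define $u=\tau_i\arcosh(r_i/\tau_i)$ on $\{\tau_i\le r_i\le\sqrt\tau\}$ and $u=U$ on $\{r\ge2\sqrt\tau\}$. In between, interpolate with a fixed cut-off function of $r_i/\sqrt\tau$. By Taylor's theorem,
\begin{equation}\label{eq:match}
\bigl|\D^j\bigl(u-\tau_i\log(2r_i/\tau_i)\bigr)\bigr|=O^*(\tau^{2-j/2})\qquad\text{for }\sqrt\tau\le r_i\le2\sqrt\tau,\ \ j=0,1,2.
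\end{equation}
Thus $u>0$ on these annuli. Away from the $p_i$ we have $\Delta_0U=q$, where $q=\Delta_0w-T/2<0$. So $u>0$ on $\{r\ge2\sqrt\tau\}$ by the minimum principle. The graphs of $\pm u$ therefore form a smooth embedded surface $\Sigma$ of genus $g$, on which $t=O^*(\tau)$.

We estimate $H$ on the upper half. In the chart $z=r_ie^{i\theta}$, the metric of $\Sp$ is Euclidean up to $O(r_i^2)$, with Christoffel symbols $O(r_i)$. Over $\{r_i\le\sqrt\tau\}$ the surface is a catenoid in this chart, with curvature $O(\tau/r_i^2)$ and horizontal normal component $O(\tau/r_i)$. Hence $H=O(\tau)$ there. Over $\{r\ge\sqrt\tau\}$,
\[
|H-\Delta_0u|\le C|\D u|^2|\D^2u|=O^*(\tau^3)\,r^{-4}.
\]
Here $\Delta_0u=q$, except on the annuli in \eqref{eq:match}, where $\Delta_0u=O^*(\tau)$. The part of $\Sigma$ over $\{r\le2\sqrt\tau\}$ has area $O^*(\tau)$. Thus $\|H-q\|_{L^2}=O^*(\tau^{3/2})$ on the upper half. Since $\int|\nabla t|^2=-\int tcH$,
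\begin{align*}
\int_\Sigma\bigl(\tfrac12|\nabla t|^2-\tfrac14H^2\bigr)\dd\mu&=-\int_{\Sp}\bigl(qU+\tfrac12q^2\bigr)+O^*(\tau^{5/2})\\
&=2\pi T\eps-\frac\pi2T^2+O(T\|w\|_{C^2})+O^*(\tau^{5/2}).
\end{align*}
Also $|K|=\pi\sum\tau_i^2$, and \eqref{eq:catenoid} gives $\mathcal N=\pi\sum\tau_i^2+O^*(\tau^3)$. Equality holds in \eqref{eq:gap}, so $8\pi-\W(\Sigma)$ satisfies the stated bound.

Finally, $\area(\Sigma)=8\pi+O^*(\tau)$ and $\vol(\Sigma)=8\pi b+O^*(\tau^2)$. Hence $\sqrt{8\pi}\iso(\Sigma)^{-3/2}=b+O^*(\tau^2)<\eps$. This means $\iso(\Sigma)>\sigma$, and $\beta_g(\sigma)\le\W(\Sigma)$ by \eqref{eq:known}.
\end{proof}

\begin{corollary}\label{cor:lower}
For fixed $g$, the inequality ``$\ge$'' holds in \eqref{eq:expansion}. Moreover, uniformly for $m\le\ell$,
\begin{equation}\label{eq:lower}
8\pi-\beta_g(\sigma)\ge2\pi m\tau^2\ell\Bigl(1-\frac m{2\ell}-o(1)\Bigr)\qquad\text{as }\sigma\to\infty.
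\end{equation}
\end{corollary}

\begin{proof}
For fixed $g$, let $(p_i)$ minimise $\E$, and take
\[
\tau_i=\tau+\frac\tau\ell\Bigl(m\kappa+\sum_{j\ne i}\log|p_i-p_j|\Bigr).
\]
Then $b+\sum_j\tau_jG_j-\tau_i\log(2r_i/\tau_i)$ has value $O(\tau/\ell)$ at $p_i$. Its gradient there is also $O(\tau/\ell)$, because $(p_i)$ is critical for $\E$. Both errors can be cancelled by a function $w$ of mean zero with $\|w\|_{C^2}=O(\tau/\ell)$. Since $T\eps=\tau^2(m\ell+m^2\kappa-\E_m)$ and $\kappa-\frac14=\frac14-\log2$, Lemma~\ref{lem:glue} gives the first assertion.

For the second, space the $p_i$ equally on the equator and take $w=0$, $\tau_i=\alpha\tau$. The gradient condition holds by symmetry. Since $\prod_{j\ne i}|p_i-p_j|=m$, the condition on the values is
\[
\alpha(\ell-\log\alpha-\kappa m-\log m)=\ell-\sqrt\tau.
\]
It has a solution $\alpha=(1-\kappa m/\ell)^{-1}+o(1)$. The lemma bounds the gap from below by $2\pi m\tau^2\ell\,(\alpha-\alpha^2m/(4\ell)-o(1))$. As $-\frac14<\kappa<0$, this implies \eqref{eq:lower}.
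\end{proof}

\section{An estimate independent of the genus}\label{sec:genusfree}

In this section, $\Sigma_k\subset\R^3$ is any sequence of embedded closed surfaces with
\[
\W(\Sigma_k)<8\pi,\qquad\sigma_k=\iso(\Sigma_k)\to\infty.
\]
No bound on the genus is assumed. From here on we usually omit the index $k$ and pass to subsequences freely. Constants $C$ may depend on the sequence, but not on $k$.

We recall three consequences of \textsc{Simon}'s monotonicity formula~\cite{Sim} for connected closed surfaces with bounded area and Willmore energy. Their diameters and area ratios are bounded. The area ratio of a ball centred on the surface is bounded below if $\int H_e^2$ is small on that ball. Convergence of the area measures to a non-zero limit implies Hausdorff convergence of the supports.

The first lemma extends the result of \textsc{Schygulla}~\cite{Schy} for spheres.

\begin{lemma}\label{lem:double}
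After translating and scaling, $\Sigma_k$ converges to $\Sp$ in Hausdorff distance, and as a varifold with multiplicity two. Moreover, one can arrange that
\begin{equation}\label{eq:centre}
\Bigl|\int_\Sigma t\dd\mu\Bigr|+\Bigl|\int_\Sigma t\,\omega\dd\mu\Bigr|\le C\int_\Sigma t^2\dd\mu.
\end{equation}
\end{lemma}

\begin{proof}
Normalise so that $\area(\Sigma_k)=8\pi$ and $0\in\Sigma_k$. By \textsc{Allard}'s compactness theorem~\cite{All72}, the surfaces converge to a compactly supported integral varifold $\mathbf V$ of mass $8\pi$ with $\W(\mathbf V)\le8\pi$. By \textsc{White}~\cite[Theorem~3.3]{Whi}, varifold convergence of closed surfaces with bounded mass and first variation implies flat convergence of the associated chains modulo two. Since $\vol(\Sigma_k)\to0$, the limit chain is zero. So the density $\Theta$ of $\mathbf V$ is even almost everywhere.

The monotonicity identity \cite[Appendix]{KS04} reads
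\[
4\pi\Theta(y)+\int\Bigl|\frac12\vec H_e(x)+2\frac{(x-y)^\perp}{|x-y|^2}\Bigr|^2\dd\|\mathbf V\|(x)=\W(\mathbf V).
\]
It follows that $\Theta=2$ almost everywhere, that $\W(\mathbf V)=8\pi$, and that the integrand vanishes for almost all pairs $(x,y)$. Fixing a suitable $x$ with $\vec H_e(x)\ne0$, we see that almost every $y$ lies on one round sphere. As $\vec H_e$ is normal, the constancy theorem shows that $\mathbf V$ is twice this sphere. Its radius is $1$, and we move its centre to the origin.

Now minimise $\int_{\Sigma_k}(|x-a|-\rho)^2\dd\mathcal H^2(x)$ over $|a|\le\frac12$, $|\rho-1|\le\frac12$. The minimisers tend to $(0,1)$, and we translate and scale so that they equal $(0,1)$. Criticality says that $(e^t-1)e^{2t}$ is orthogonal to $1$ and $\omega$ in $L^2(\mu)$. This gives \eqref{eq:centre}.
\end{proof}

We keep this normalisation. Since the volume tends to zero, the enclosed region $\Omega$ lies in a thin neighbourhood of $\Sp$, and the formulas of Section~\ref{sec:comparison} apply. The next lemma is a version of \textsc{Allard}'s strong constancy lemma~\cite{All86}. For measures, $\|\cdot\|$ denotes the total variation.

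\begin{lemma}\label{lem:CZ}
Let $\vartheta$, $Y$, $F$ be finite measures on $\Sp$, with values in scalars, vectors and symmetric $2$-tensors respectively, such that
\[
\int\Delta_0\phi\dd\vartheta=\int\D^2\phi\cdot\mathrm dF+\int\D\phi\cdot\mathrm dY\qquad\text{for all }\phi\in C^\infty(\Sp).
\]
Let $\theta$ be the density of the absolutely continuous part of $\vartheta$, and let $\bar\vartheta=\vartheta(\Sp)/4\pi$.
\begin{enumerate}
\item[\rm(i)] For all $s>0$, there holds $|\{|\theta-\bar\vartheta|>s\}|\le C(\|F\|+\|Y\|)/s$.
\item[\rm(ii)] Suppose that, along a sequence of such triples, $\|Y\|$ is bounded and $F$ converges in total variation to an $L^2$ tensor field. Then a subsequence of $\theta-\bar\vartheta$ converges in measure to an integrable function of mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\vartheta-\bar\vartheta=\mathsf TF+\mathsf SY$, where $\mathsf T=\Delta_0^{-1}\Div\Div$ and $\mathsf S=-\Delta_0^{-1}\Div$ take values of mean zero. The operator $\mathsf S$ has order $-1$, so it maps measures compactly into $L^1$. The operator $\mathsf T$ has order $0$. By Calder\'on--Zygmund theory it is bounded on $L^2$ and of weak type $(1,1)$. Whenever $F$ and $\mathsf TF$ are measures, the weak type bound also holds for the density of $\mathsf TF$; to see this, mollify by averaging over rotations. This proves (i). For (ii), apply the same bound to the difference between $F$ and its limit.
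\end{proof}

\begin{lemma}\label{lem:apriori}
There holds
\begin{gather}
\|t\|_{L^\infty}+\|\nabla t\|_{L^2}+\|H\|_{L^2}\le C\eps,\label{eq:apriori}\\
8\pi-\W(\Sigma)\le C\eps^2,\qquad|K|+\|\omega_\#\mu-2\dd\omega\|\le C\eps^2,\label{eq:TV}\\
\int_\Sigma t\dd\mu=O(\eps^2),\qquad\int_\Sigma tc\dd\mu=8\pi\eps+O(\eps^2).\label{eq:means}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta,\eta,h$ be the $L^2(\mu)$-norms of $t,\nabla t,H$.

\emph{Step 1: \eqref{eq:apriori} and \eqref{eq:TV} hold with $\delta$ in place of $\eps$.} We know that $\delta\to0$ and $\mu(\Sigma)\to8\pi$. By \eqref{eq:basic} and \eqref{eq:W},
\begin{equation}\label{eq:start}
\eta^2\le\delta h,\qquad\mu(\Sigma)+\tfrac14h^2-\eta^2=\W(\Sigma)<8\pi.
\end{equation}
Hence $h,\eta\to0$. Integrating the formula for $\Delta\phi$ shows that Lemma~\ref{lem:CZ} applies to
\[
\vartheta=\omega_\#\bigl(\tfrac12(1+c^2)\mu\bigr),\qquad F=\omega_\#\bigl((\nu'\otimes\nu'-\tfrac12|\nu'|^2\mathrm{Id})\mu\bigr),\qquad Y=-\omega_\#(H\nu'\mu).
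\]
Here $\|F\|+\|Y\|\le C\eta(\eta+h)$ and $\bar\vartheta\to2$. Moreover, $\theta=0$ on $K$, and $\theta\ge n\ge2$ almost everywhere outside $K$. Part (i) of that lemma gives first $|K|\le C\eta(\eta+h)$, and then $2-\bar\vartheta\le C\eta(\eta+h)$. By \eqref{eq:W},
\begin{equation}\label{eq:theta}
0<8\pi-\W(\Sigma)=4\pi(2-\bar\vartheta)+\tfrac12\eta^2-\tfrac14h^2.
\end{equation}
Thus $h\le C\eta$, and \eqref{eq:start} gives $h+\eta\le C\delta$. So the gap and $|K|$ are at most $C\delta^2$. The same bound for $\|\omega_\#\mu-2\dd\omega\|$ follows because $\omega_\#\mu\ge2\dd\omega$ outside $K$ and $\mu(\Sigma)\le8\pi+\eta^2$.

Since $h\to0$, the \textsc{Michael--Simon} inequality~\cite{MiS} for $\Sigma\subset N\subset\R^4$ gives $\|\phi\|_{L^2}\le C\|\phi\|_{W^{1,1}}$ for all functions $\phi$ on $\Sigma$. Moser iteration then yields $\|t\|_{L^\infty}\le C(\|t\|_{L^2}+\|\Delta t\|_{L^2})\le C\delta$.

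\emph{Step 2: $\delta\le C\eps$.} Suppose instead that $\eps/\delta\to0$, and put $s=t/\delta$. Then $s$ is bounded in $L^\infty$, and $\nabla s$ and $\Delta s$ are bounded in $L^2$. We show that $s$ converges to a single-valued function on $\Sp$.

Let $v_k$ be the maximum of $s$ on each fibre, with $v_k=0$ on $K$. Since $\int n\le8\pi+o(1)$ and $|K|\to0$, we have $\int_{\{n>2\}}n\to0$. On almost every fibre with $n=2$, the two values of $t$ differ by the length of the fibre of $\Omega$. As $\Omega$ has volume $O(\eps)=o(\delta)$ and $\int(1-|c|)\dd\mu\to0$, we get
\[
\|s-v_k\|_{L^1(\mu)}\to0,\qquad\|\omega_\#(s\mu)-2v_k\dd\omega\|\to0.
\]
By \eqref{eq:basic},
\[
\int_\Sigma s\,\Delta_0\phi\dd\mu=\int_\Sigma\bigl(s\,\D^2\phi(\nu',\nu')-\D\phi\cdot(\nabla s+sH\nu')\bigr)\dd\mu.
\]
So Lemma~\ref{lem:CZ}(ii) applies to $\omega_\#(s\mu)$, with tensor term tending to zero. Hence $v_k$ converges in measure to a bounded function $v$, and $\|s-v\|_{L^2(\mu)}\to0$. In particular $2\int v^2=1$. By \eqref{eq:centre}, $v$ is orthogonal to $1$ and $\omega$.

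For smooth $\phi$ we have $\Delta\phi-\Delta_0\phi\to0$ in $L^2(\mu)$. Thus $\omega_\#(\Delta s\,\mu)$ converges weakly to $2\Delta_0v$. It follows that $v\in W^{2,2}(\Sp)$ and
\begin{gather}
2\int_{\Sp}(\Delta_0v)^2\le\liminf\frac{h^2}{\delta^2},\label{eq:lsc}\\
\int_\Sigma|\nabla(s-\phi)|^2\dd\mu=-\int_\Sigma(s-\phi)\Delta(s-\phi)\dd\mu\longrightarrow2\int_{\Sp}|\D(v-\phi)|^2.\label{eq:strong}
\end{gather}
By the formula for $\nabla t$, the left hand side of \eqref{eq:strong} equals
\[
\int_\Sigma\bigl(|\delta^{-1}c\nu'+\D\phi|^2+\delta^{-2}|\nu'|^4\bigr)\dd\mu+o(1).
\]
Let $\phi$ approach $v$ in $W^{1,2}$, and use $\nu'\otimes\nu'=c\nu'\otimes c\nu'+O(|\nu'|^4)$. We see that $F/\delta^2$ converges in total variation to $2\D v\otimes\D v-|\D v|^2\mathrm{Id}$, which lies in $L^2$.

Since $Y/\delta^2$ is bounded, Lemma~\ref{lem:CZ}(ii) shows that $(\theta-\bar\vartheta)/\delta^2$ converges in measure to a function of mean zero. But $\theta\ge2$ outside $K$, and $|K|\to0$. Therefore $\limsup(2-\bar\vartheta)/\delta^2\le0$. Now divide \eqref{eq:theta} by $\delta^2$, and use \eqref{eq:lsc} and \eqref{eq:strong} with $\phi=0$:
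\[
0\le\int_{\Sp}\bigl(|\D v|^2-\tfrac12(\Delta_0v)^2\bigr).
\]
This is impossible, because $v\ne0$ involves only eigenvalues of $-\Delta_0$ that are at least $6$.

\emph{Step 3: the means.} The first part of \eqref{eq:means} follows from \eqref{eq:centre}. It gives $\area(\Sigma)=\int e^{2t}\dd\mu=8\pi+O(\eps^2)$, so $\vol(\Sigma)=8\pi\eps+O(\eps^3)$ by \eqref{eq:scales}. The divergence theorem gives $\vol(\Sigma)=\frac13\int(e^{3t}-1)c\dd\mu=\int tc\dd\mu+O(\eps^2)$, which proves the second part.
\end{proof}

\section{A test function inequality for minimisers}\label{sec:test}

In this section we split a minimiser into two sheets and bound its gap by means of a test function. We assume in addition that the $\Sigma_k$ solve Problem~\ref{prob} and that $m\le C\ell$. Recall that $\eps=\tau\ell$.

\begin{lemma}\label{lem:flux}
For every $p\in\Sp$ and every interval $I\subset\R$,
\begin{equation}\label{eq:slab}
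\int_{\Sigma\cap\{|\omega-p|\le\sqrt\tau,\ t\in I\}}|\nabla t|^2\dd\mu\le C\tau|I|.
\end{equation}
If $|A|\le C/\rho$ on the intrinsic ball of radius $\rho$ about $x\in\Sigma$, then
\begin{equation}\label{eq:tilt}
|\nabla t|^2(x)\le C\bigl(\tau/\rho+\sqrt\tau\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ equal $1$ for $|\omega-p|\le\tau^{1/2}$, vanish for $|\omega-p|\ge\tau^{1/4}$, and be affine in $\log|\omega-p|$ in between. By \eqref{eq:TV}, $\|\nabla\zeta\|_{L^2}^2\le C/\ell$ and $\|\zeta\|_{L^2}\le C\tau^{1/4}$. For a Lipschitz function $\gamma$, test $\Delta t=cH$ with $\gamma(t)\zeta^2$ to get
\[
\int_\Sigma\gamma'(t)\zeta^2|\nabla t|^2\dd\mu\le C\sup_\Sigma|\gamma(t)|\,\bigl(\ell^{-1/2}\|\zeta\nabla t\|_{L^2}+\tau\bigr).
\]
The choice $\gamma(t)=t$ gives $\|\zeta\nabla t\|_{L^2}\le C\eps\ell^{-1/2}$. So the last bracket is at most $C\tau$. Choosing $\gamma'=1_I$ with $|\gamma|\le|I|$ now gives \eqref{eq:slab}.

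For \eqref{eq:tilt} we may assume $\rho\le\sqrt\tau$. Put $a=|\nabla t|(x)$, and consider the intrinsic ball about $x$ whose radius is a small fixed multiple of $a\rho$. On it, $a/2\le|\nabla t|\le2a$, because $|\nabla^2t|\le|A|$. Its area is at least $a^2\rho^2/C$, and $t$ varies on it by at most $Ca^2\rho$. Thus \eqref{eq:slab} yields $a^4\rho^2\le C\tau a^2\rho$.
\end{proof}

We use the following estimate of \textsc{Kuwert--Sch\"atzle}~\cite[Theorem~2.10]{KS01}. Write $\mathbf W=\Delta_eH_e+|A_e^\circ|^2H_e$, and let $\mathbf B_\rho$ be a Euclidean ball of radius $\rho$. There is a universal $e_0>0$ such that $\|A_e\|^2_{L^2(\mathbf B_\rho)}\le e_0$ implies
\begin{equation}\label{eq:KS}
\|A_e\|^2_{L^\infty(\mathbf B_{\rho/2})}\le C\bigl(\|\mathbf W\|_{L^2(\mathbf B_\rho)}+\rho^{-2}\|A_e\|_{L^2(\mathbf B_\rho)}\bigr)\|A_e\|_{L^2(\mathbf B_\rho)}.
\end{equation}
On $\Sigma$, the quantities $1+|A|$ and $1+|A_e|$ are comparable, and so are $1+|H|$ and $1+|H_e|$.

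\begin{lemma}\label{lem:curvature}
There holds $\|\mathbf W\|_{L^2}\le C\sqrt m$. There is a set $P\subset\Sigma$ of at most $Cm$ points such that $|A|\le C/\dist(\cdot,P)$. Moreover, $|K|\le Cm\tau^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:apriori}, $\int|A|^2\dd\mu\le8\pi m+o(1)$. Consider the variation $(\omega,t)\mapsto(\omega,(1+s)t)$. At $s=0$, the derivative of the area is $o(1)$ and that of the volume is $(1+o(1))\vol(\Sigma)$. So the derivative of $\log\iso$ is $-\frac23+o(1)$. In particular there is a Lagrange multiplier $\Lambda$ with $\mathrm d\W=\Lambda\dd\log\iso$.

The variation amounts to keeping $\Sigma$ fixed and using the metric $g_{\Sp}+(1+s)^2\mathrm dt^2$, whose connection does not depend on $s$. Hence, at $s=0$,
\[
|\partial_sH|\le C|A|,\qquad|\partial_s(c^2)|\le2|\nabla t|^2,\qquad\partial_s\mu=|\nabla t|^2\mu.
\]
By \eqref{eq:W} and \eqref{eq:apriori}, $|\Lambda|\le C\eps\sqrt m$. The Euler--Lagrange equation gives $|\mathbf W|\le C|\Lambda|(|H_e|+1/\eps)$, and the first assertion follows.

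For $x\in\Sigma$, let $\rho(x)$ be the largest $\rho\le m^{-1/2}$ with $\|A_e\|^2_{L^2(\mathbf B_\rho(x))}\le e_0$. Then $|A|(x)\le C/\rho(x)$ by \eqref{eq:KS}. Select closed balls $\bar{\mathbf B}_{\rho(x)}(x)$ one after another. Each is to be disjoint from the earlier ones and to have radius at most twice the infimum of the radii still available. Each selected ball either has radius $m^{-1/2}$ or contains curvature energy at least $e_0$. So the selection ends after at most $Cm$ steps. Let $P$ be the set of centres. For any $x$, the first selected ball that meets $\bar{\mathbf B}_{\rho(x)}(x)$ has radius at most $2\rho(x)$. Thus $\dist(x,P)\le C\rho(x)$, which proves the second assertion.

Every point of $\partial K$ is the projection of a point with $|\nabla t|=1$. By \eqref{eq:tilt}, it lies within $C\tau$ of $\omega(P)$. To bound $|K|$, it therefore suffices to show that discs in $K$ have radius $O(\tau)$.

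Otherwise there are discs in $K$ of radius $\rho$, with $\rho/\tau\to\infty$, whose boundaries meet $\omega(\Sigma)$. By \eqref{eq:TV}, $\rho\le C\eps$. Dilate by $1/\rho$ about a point of $\Sigma$ over the boundary. Since $\|H\|_{L^2}\to0$, the area ratio bounds give a non-zero stationary limit varifold in $\R^2\times\R$, which misses an open vertical cylinder. By \eqref{eq:slab}, its tangent planes are horizontal. Stationarity then makes its weight invariant under horizontal translations, a contradiction.
\end{proof}

Call a family of disjoint closed discs $D_j\subset\Sp$ \emph{admissible} if the sum of the radii is $O(\eps)$ and $|\nabla t|\le\frac12$ over the closure of $V=\Sp\setminus\bigcup D_j$. Over the connected set $V$, the projection is then a covering whose sheets are ordered by height. By \eqref{eq:TV} there are exactly two sheets, the graphs of functions $u_-<u_+$. With $J_\pm=\sqrt{1+|\D u_\pm|^2}$, we have $c=\pm1/J_\pm$ on them, and
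\begin{equation}\label{eq:excess}
\mu\Bigl(\omega^{-1}\bigcup_jD_j\Bigr)+\int_V(J_+-1)+\int_V(J_--1)\le C\eps^2.
\end{equation}
The next inequality is the main tool of the paper.

\begin{lemma}\label{lem:test}
Take an admissible family and a Borel set $B\subset\Sp$ with $|B|\le\ell^{-3}$. Let $\psi$ be a Lipschitz function on $\Sigma$ with $|\psi|\le C\eps$ that equals $\pm\Psi$ on the graph of $u_\pm$, for some function $\Psi$ on $V$. Put $\bar\Psi=\frac1{4\pi}\int_V\Psi$. Let $Z_\pm$ be the squared $L^2(\Sp)$-distance from $(u_\pm\mp\Psi)1_V$ to the affine functions of $\omega$, and let
\[
\mathcal R=\frac14\int_{\omega^{-1}(B)}|\nabla(t-\psi)|^2\dd\mu+\frac23(Z_++Z_-).
\]
Then
\[
8\pi-\W(\Sigma)+\mathcal R\le\frac12\int_\Sigma|\nabla\psi|^2\dd\mu+8\pi(\eps-\bar\Psi)^2+\mathcal N+o(\tau^2).
\]
\end{lemma}

\begin{proof}
Put $y=t-\psi$. We have $\frac14H^2\ge\frac14(\Delta t)^2\ge-y\Delta t-y^2$. Integrating by parts gives
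\begin{equation}\label{eq:square}
\int_\Sigma\bigl(\tfrac12|\nabla t|^2-\tfrac14H^2\bigr)\dd\mu\le\int_\Sigma\bigl(\tfrac12|\nabla\psi|^2+y^2-\tfrac12|\nabla y|^2\bigr)\dd\mu.
\end{equation}
It remains to prove a sharp Poincar\'e inequality on each sheet.

Let $y_\pm=(u_\pm\mp\Psi)1_V$, let $\bar y_\pm$ be its mean over $\Sp$, and put $X_\pm=\int_{\Sp}(y_\pm-\bar y_\pm)^2$. By \eqref{eq:means} and \eqref{eq:excess}, $\bar y_\pm=\pm(\eps-\bar\Psi)+O(\eps^2)$. Therefore
\begin{equation}\label{eq:variance}
\int_\Sigma y^2\dd\mu=X_++X_-+8\pi(\eps-\bar\Psi)^2+O(\eps^3).
\end{equation}
Fix a sign and solve $-\Delta_0\phi=y_\pm-\bar y_\pm$ on $\Sp$. Then $|\D\phi|\le C\eps$. The first two positive eigenvalues of $-\Delta_0$ are $2$ and $6$, so $\int|\D\phi|^2\le\frac12X_\pm-\frac13Z_\pm$. The weight $\lambda=(1-\frac121_B)/J_\pm$ satisfies $\int_V(\lambda^{-1}-1)\le C\ell^{-3}$. Since $\partial V$ has length $O(\eps)$,
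\begin{align*}
2X_\pm=-2\int_Vy_\pm\Delta_0\phi&=2\int_V\D y_\pm\cdot\D\phi+O(\eps^3)\\
&\le\frac12\int_V\lambda|\D y_\pm|^2+2\int_V\lambda^{-1}|\D\phi|^2+O(\eps^3)\\
&\le\frac12\int_V\lambda|\D y_\pm|^2+X_\pm-\frac23Z_\pm+O(\eps^2\ell^{-3}).
\end{align*}
The error is $o(\tau^2)$. On the graph of $u_\pm$ we have $|\nabla y|^2\dd\mu\ge J_\pm^{-1}|\D y_\pm|^2\dd\omega$. Adding the inequalities for the two signs, we get
\[
X_++X_-+\mathcal R\le\frac12\int_\Sigma|\nabla y|^2\dd\mu+o(\tau^2).
\]
Together with \eqref{eq:gap}, \eqref{eq:square} and \eqref{eq:variance}, this proves the lemma.
\end{proof}

\section{Energy balance of the necks}\label{sec:balance}

In this section we choose the test functions and prove the theorems. We keep the assumptions of Section~\ref{sec:test}.

Start with the closed discs of radius $R_0\tau$ about the points of $\omega(P)$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. For large fixed $R_0$, the resulting family is admissible, by Lemma~\ref{lem:curvature} and \eqref{eq:tilt}. The sum of its radii is at most $Cm\tau$.

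Call $D_j$ a \emph{neck disc} if the two curves over $\partial D_j$ lie in the same component of $\Sigma\cap\omega^{-1}(D_j)$. Let $D_1,\dots,D_{m'}$ be the neck discs, with centres $p_1,\dots,p_{m'}$. Removing the parts of $\Sigma$ over the neck discs leaves two components $\Sigma_\pm$, which contain the graphs of $u_\pm$. Cutting $\Sigma$ along the upper boundary curves of all neck discs but one leaves it connected. Hence $1\le m'\le m$.

With $r=\min_{i\le m'}r_i$, $\ell'=\log(\tau^{-1}\ell^{-5})=(1+o(1))\ell$ and $b\in[0,\eps]$, define
\[
\Psi=b\min\Bigl\{1,\frac1{\ell'}\log_+\frac r{\tau\ell^2}\Bigr\},\qquad B=\{r\le\ell^{-3}\}.
\]
The function $\Psi$ vanishes on the neck discs. So we may set $\psi=\pm\Psi$ on $\Sigma_\pm$ and $\psi=0$ elsewhere. We have $|\D\Psi|\le C\ell^{-2}$ and $\bar\Psi=b+O(\eps\ell^{-3})$. Also $\mathcal N\le2|K|\le Cm\tau^2$. Lemma~\ref{lem:test} and \eqref{eq:TV} give
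\begin{gather}
8\pi-\W(\Sigma)+\mathcal R\le\int_{\Sp}|\D\Psi|^2+8\pi(\eps-b)^2+Cm\tau^2,\label{eq:first}\\
\int_{\Sp}|\D\Psi|^2\le\Bigl(\frac b{\ell'}\Bigr)^2\int_{\{\tau\ell^2<r<\ell^{-3}\}}r^{-2}\le\frac{2\pi m'b^2}{\ell'}.\label{eq:capacity}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $b=4\ell\eps/(4\ell+m)$ above. For every sequence with $\sigma\to\infty$ and $m=O(\ell)$, we obtain
\begin{equation}\label{eq:upper}
8\pi-\beta_g(\sigma)\le2\pi m\tau^2\ell\Bigl(\frac{4\ell}{4\ell+m}+o(1)\Bigr).
\end{equation}
By \eqref{eq:scales}, $2\pi m\tau^2\ell$ is asymptotic to the right hand side of \eqref{eq:leading}.

If \eqref{eq:unif-upper} failed for every $C$, there would be a sequence along which the ratio of its two sides diverges. Necessarily $\sigma\to\infty$. This contradicts \eqref{eq:TV} along a subsequence with $m\ge\ell$, and \eqref{eq:upper} along a subsequence with $m\le\ell$.

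Inequality \eqref{eq:unif-lower} follows from \eqref{eq:lower} for large $\sigma$. For bounded $\sigma$ only finitely many $g$ occur, and it follows from \eqref{eq:known}.

If $m/\ell\to0$, then \eqref{eq:lower} and \eqref{eq:upper} give \eqref{eq:leading}. If a subsequence of $m/\ell$ has a finite positive limit, then \eqref{eq:leading} fails by \eqref{eq:upper}. If a subsequence tends to infinity, it fails by \eqref{eq:TV}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:expansion} and~\ref{thm:shape}]
Fix $g$. It suffices to prove \eqref{eq:expansion} along a subsequence of any given sequence $\sigma_k\to\infty$.

\emph{Step 1: the number and separation of the necks.} Take $b=\eps$ in \eqref{eq:first} and \eqref{eq:capacity}, and compare with \eqref{eq:lower}. We get
\begin{equation}\label{eq:equality}
m'=m,\qquad\int_{\Sp}|\D\Psi|^2=(2\pi m+o(1))\tau^2\ell,\qquad\mathcal R=o(\tau^2\ell).
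\end{equation}
Suppose that $|p_1-p_2|\le\tau^\gamma$ for some fixed $\gamma\in(0,1)$, and put $\tilde r=\min\{r_1,r_2\}$. Splitting the integral at $\tilde r=2\tau^\gamma$, and using $\tilde r\ge r_1-\tau^\gamma$ on the outer part, gives
\[
\int_{\{\tilde r>\tau\ell^2\}}\tilde r^{-2}\le4\pi(1-\gamma)\ell+2\pi\gamma\ell+O(1).
\]
Then \eqref{eq:capacity} holds with $m-\gamma+o(1)$ in place of $m'$, contrary to \eqref{eq:equality}. Hence
\begin{equation}\label{eq:separation}
\log|p_i-p_j|=o(\ell)\qquad\text{for }i\ne j.
\end{equation}

\emph{Step 2: the heights of the sheets.} Extend $u_\pm$ by zero. We have $Z_\pm=o(\eps^2)$ and $\Psi/\eps\to1$ in $L^2$. In view of \eqref{eq:means} and \eqref{eq:centre}, there is $a\in\R^3$ with
\[
u_\pm/\eps\to\pm(1+a\cdot\omega)\qquad\text{in }L^2(\Sp).
\]
Suppose $a\ne0$. Let $\Phi_s$ be the flow of the conformal vector field $(a\cdot x)x-\frac12(1+|x|^2)a$. It preserves $\Sp$, where its conformal factor is $1+s\,a\cdot\omega+O(s^2)$. For small fixed $s$, as $k\to\infty$,
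\[
\area(\Phi_s\Sigma)\to8\pi,\qquad\frac{\vol(\Phi_s\Sigma)}\eps\to8\pi+6s\int_{\Sp}(a\cdot\omega)^2+O(s^2).
\]
For small $s<0$, the ratio $\iso(\Phi_s\Sigma)/\sigma$ thus has a limit greater than $1$, while $\W(\Phi_s\Sigma)=\beta_g(\sigma)$. This contradicts \eqref{eq:leading}, which is already proved. So $a=0$.

\emph{Step 3: the flux through a neck.} Let $\Gamma_i$ be the upper curve over $\partial D_i$, and let $\varphi_i$ be the flux of $\nabla t$ across $\Gamma_i$ into $\Sigma_+$. Let $\xi$ equal $1$ for $r_i\le\tau^{3/4}$, vanish for $r_i\ge\tau^{1/2}$, and be affine in $\log r_i$ in between. By \eqref{eq:separation}, $r=r_i$ on its support. Integration by parts gives
\[
\varphi_i=-\int_{\Sigma_+}\nabla t\cdot\nabla\xi\dd\mu+O(\eps\sqrt\tau).
\]
Since $\|\nabla\xi\|^2_{L^2}\le C/\ell$ and $\mathcal R=o(\tau^2\ell)$, we may replace $t$ by $\psi$ here at the cost of $o(\tau)$. Next, $|\D\Psi||\D\xi|\le C\tau^{-1/2}$. So by \eqref{eq:excess} we may replace $\Sigma_+$ by $\Sp$ at the cost of $O(\eps^2\tau^{-1/2})$. Thus
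\begin{equation}\label{eq:neckflux}
\varphi_i=-\int_{\Sp}\D\Psi\cdot\D\xi+o(\tau)=2\pi\tau+o(\tau).
\end{equation}

\emph{Step 4: the shape of a neck.} Dilate by $1/\tau$ about a point of $\Gamma_i$. By Lemma~\ref{lem:curvature}, the area ratio bounds and $\|H\|_{L^2}\to0$, the surfaces converge locally in $C^1$, with finite multiplicity, away from finitely many points. The limit is a properly embedded minimal surface of finite total curvature with bounded area ratios. Isolated singularities of such a surface are removable (\textsc{Choi--Schoen}~\cite{CS}).

The rescaled curves $\Gamma_i$ stay away from $P$ and converge in $C^1$ to an embedded closed curve. By \eqref{eq:neckflux}, its vertical flux is $2\pi$. So the component $M_i$ of the limit containing it is not a plane. By \textsc{Osserman}~\cite[\S9]{Oss}, a complete non-flat minimal surface in $\R^3$ has $\int|A|^2\ge8\pi$, with equality only for the catenoid and Enneper's surface. The latter is not embedded. On the other hand, $\int_\Sigma|A|^2\dd\mu\le8\pi m+o(1)$, and the $m$ blow-ups take place in disjoint regions by \eqref{eq:separation}.

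Hence each $M_i$ is a catenoid of multiplicity one, and these catenoids account for all of $\int_\Sigma|A|^2\dd\mu$ in the limit. No curvature concentrates at the exceptional points, so by \eqref{eq:KS} the convergence is $C^1$ there too. Any further component of the limit would be a plane disjoint from $M_i$, which is impossible. By \eqref{eq:slab}, $\int_{M_i\cap\mathbf B_\rho}|\nabla t|^2\le C\rho$, so the axis of $M_i$ is vertical. Since the flux is $2\pi$, the waist radius is $1$.

After moving $p_i$ by $O(\tau)$, we therefore find heights $t_i$ such that the dilations of $\Sigma$ about $(p_i,t_i)$ converge to $\mathcal C$. This proves Theorem~\ref{thm:shape}(ii), with $x_{k,i}=e^{t_i}p_i$.

If $R_1$ is large, the curvature energy over $\{r\ge R_1\tau\}$ is small. By \eqref{eq:KS}, $|A|\le C/r$ over $\{r\ge2R_1\tau\}$, and \eqref{eq:tilt} gives
\begin{equation}\label{eq:tilt2}
|\nabla t|^2\le C(\tau/r+\sqrt\tau)\qquad\text{over }\{r\ge4R_1\tau\}.
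\end{equation}
For any large fixed $R$, the discs $D_i=\{r_i\le R\tau\}$ thus form an admissible family, and we use this family from now on. The two curves over $\partial D_i$ bound an annulus whose dilations converge to $\mathcal C\cap\{|z|\le R\}$. As $\Sigma$ is connected, nothing else lies over $D_i$. Together with Step~2, this proves Theorem~\ref{thm:shape}(iii). It also shows that $|K|=(\pi m+o(1))\tau^2$. By \eqref{eq:catenoid} and Fatou's lemma,
\begin{equation}\label{eq:N}
\mathcal N\le(\pi m+o(1))\tau^2.
\end{equation}

\emph{Step 5: the second test function.} In this step the constants $C$ are independent of $R$, and $o(\cdot)$ refers to $k\to\infty$ with $R$ fixed. Write $\E=\E(p_1,\dots,p_m)$. Define the symmetric matrix $L$ by
\[
L_{ii}=-\kappa,\qquad L_{ij}=-\kappa-\log|p_i-p_j|\quad(i\ne j).
\]
Its entries are bounded below and have sum $\E-m^2\kappa$. So $|L|\le C(1+|\E|)$. Also $|L|=o(\ell)$ by \eqref{eq:separation}. Put $b=\eps-m\tau/4$, and let $a_1,\dots,a_m$ solve
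\[
\ell a_i+\sum_jL_{ij}a_j=b\qquad(1\le i\le m).
\]
The Neumann series gives $a_i=(1+o(1))\tau$ and
\begin{equation}\label{eq:sum}
b\sum_ia_i=\tau^2\Bigl(m\ell-\frac{m^2}2-\E+m^2\kappa+o(1+|\E|)\Bigr).
\end{equation}

Now let $\Psi=b+\sum_ia_iG_i$. By the choice of the $a_i$, the function $\Psi-a_i\log(2r_i/\tau)$ vanishes at $p_i$. By \eqref{eq:separation}, its gradient on $D_i$ is $o(1)$. On $V$ we have $|\Psi|\le C\eps$, $|\D\Psi|\le C\tau/r$ and $\Delta_0\Psi=-\frac12\sum a_i$. Moreover, $\bar\Psi=b+o(\tau^2)$. Green's formula yields
\[
\int_V|\D\Psi|^2=2\pi b\sum_ia_i-2\pi m\tau^2\log(2R)+o(\tau^2).
\]
Put $\psi=\pm\Psi$ on the graph of $u_\pm$. By \eqref{eq:tilt2}, the integral of $|\nabla\psi|^2$ over each graph is at most
\[
\int_VJ_\pm|\D\Psi|^2\le\int_V|\D\Psi|^2+C\tau^2/R+o(\tau^2).
\]
On the boundary of the annulus over $D_i$, the difference
\[
\psi-\frac{\log(2R)}{\arcosh R}\,(t-t_i)
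\]
is $o(\tau)$ and has tangential derivative $o(1)$, by Step~4. Extend this difference to the annulus with Lipschitz constant $o(1)$. This defines $\psi$ on all of $\Sigma$. By \eqref{eq:catenoid}, the integral of $|\nabla\psi|^2$ over the annulus is
\[
4\pi\tau^2\frac{\log^2(2R)}{\arcosh R}+o(\tau^2)\le4\pi\tau^2\log(2R)+C\tau^2/R+o(\tau^2).
\]
When we add the contributions, the terms with $\log(2R)$ cancel:
\[
\frac12\int_\Sigma|\nabla\psi|^2\dd\mu\le2\pi b\sum_ia_i+C\tau^2/R+o(\tau^2).
\]
Also $8\pi(\eps-\bar\Psi)^2=\frac\pi2m^2\tau^2+o(\tau^2)$. Inserting these estimates, \eqref{eq:N} and \eqref{eq:sum} into Lemma~\ref{lem:test}, we arrive at
\[
8\pi-\beta_g(\sigma)\le2\pi\tau^2\Bigl(m\ell-\E-\bigl(\log2-\tfrac14\bigr)m^2+\tfrac m2+\frac CR+o(1+|\E|)\Bigr).
\]
Comparison with Corollary~\ref{cor:lower} gives $\E_m\le\E\le\E_m+C/R+o(1+|\E|)$. So $\E$ stays bounded. Since $R$ is arbitrary, $\E\to\E_m$ and \eqref{eq:expansion} holds. Every limit of the configurations $(p_1,\dots,p_m)$ therefore minimises the logarithmic energy, which is Theorem~\ref{thm:shape}(i).
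\end{proof}

\end{document}
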